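\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\G}{\mathbf{G}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\SL}{\mathrm{SL}}
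\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RH}{R\mathcal{H}om}

\begin{document}
\title[Small Cohen-Macaulay modules and automorphic forms]{Small Cohen-Macaulay modules on Baily-Borel compactifications and over rings of automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X^{*}$ be the Baily-Borel compactification of an arithmetic quotient of a bounded symmetric domain. We construct a maximal Cohen-Macaulay sheaf on $X^{*}$, so Hochster's small Cohen-Macaulay conjecture holds at every point of $X^{*}$. We also construct graded maximal Cohen-Macaulay modules over rings of Hilbert modular forms, and over the rings of automorphic forms of canonical weights on Shimura varieties of abelian type. Thus Eichler's freeness hypothesis, which fails for scalar forms, holds in these cases for suitable vector-valued forms.
\end{abstract}

\maketitle
\tableofcontents

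\section{Introduction}

\subsection{Small Cohen-Macaulay modules}
Let $R$ be a Noetherian local ring. A small Cohen-Macaulay module over $R$ is a nonzero finitely generated module of depth $\dim R$. Hochster \cite{Ho} conjectured that every complete local domain has one. Counterexamples in characteristic $0$ were found in 2026, by Anghel for graded modules and then in \cite{OAI} for complete local rings (see the survey \cite{An}). They are section rings of polarized surfaces, and one of these surfaces is a compact ball quotient. So existence has become a question about each particular class of rings.

Automorphic forms are one of the oldest sources of normal domains over $\C$ that are not Cohen-Macaulay. Eichler \cite{Ei} studied rings of modular forms under the hypothesis that they are free over a polynomial subring. Freitag \cite{Fr1} showed that this hypothesis fails:

\begin{theorem}
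Let $F$ be a totally real field of degree $n\geq 3$. The local rings at the cusps of a Hilbert modular variety for $F$ have dimension $n$ and depth $2$. In particular, the ring of Hilbert modular forms is not Cohen-Macaulay.
\end{theorem}

The same cusps gave Freitag and Kiehl \cite{FK} their factorial local rings which are not Cohen-Macaulay. Further cases of Eichler's problem are treated in \cite{Ts}. Raising the level does not help, because a normal domain in characteristic $0$ is a direct summand of each finite extension domain. What remains to be decided is whether the local and graded rings of this theory have Cohen-Macaulay \emph{modules}. We answer this for all the local rings, and for the graded rings listed below.

\subsection{Main result}
All varieties are over $\C$. Let $\G$ be a connected reductive group over $\Q$ whose adjoint group has a bounded symmetric domain $D$ of dimension $n\geq1$ as its symmetric space. Write $\G(\Q)_{+}$ for the group of rational points that map to the identity component of $\G^{ad}(\R)$. For an arithmetic subgroup $\Gamma\subseteq\G(\Q)_{+}$, put $X=X_{\Gamma}=\Gamma\backslash D$. Let
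$$A(\Gamma)=\bigoplus_{k\geq0}A_{k}(\Gamma)$$
be the ring of automorphic forms for the powers of the Jacobian determinant. The Baily-Borel compactification of $X$ is $X^{*}=\mathrm{Proj}\,A(\Gamma)$. In the Siegel and Hilbert cases, $M_{k}(\Gamma)$ denotes the space of scalar modular forms of (parallel) weight $k$.

\begin{theorem}\label{main}
\begin{enumerate}
\item For every arithmetic group $\Gamma$, there is a maximal Cohen-Macaulay sheaf on $X^{*}$ with support $X^{*}$. Hence all local rings of $X^{*}$ and their completions have small Cohen-Macaulay modules. Moreover, for $m\geq3$ the ring $\bigoplus_{k}A_{mk}(\Gamma)$ has a graded small Cohen-Macaulay module.
\item If $\G$ belongs to a Shimura datum of abelian type and $\Gamma$ is a congruence subgroup, then $A(\Gamma)$ has a graded small Cohen-Macaulay module. For a congruence subgroup of $\mathrm{Sp}_{2g}(\Z)$, so does $\bigoplus_{k}M_{mk}(\Gamma)$ for every $m\geq g+1$.
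\item If $F$ is a totally real field of degree $n\geq 2$ and $\Gamma\subseteq\SL_{2}(F)$ is a congruence subgroup, then the full ring $\bigoplus_{k}M_{k}(\Gamma)$ of Hilbert modular forms has a graded small Cohen-Macaulay module.
\end{enumerate}
\end{theorem}

The graded modules consist of vector-valued automorphic forms for a representation with finite image. Being maximal Cohen-Macaulay, they are free over the polynomial ring on any homogeneous system of parameters. This is Eichler's hypothesis with coefficients.

\begin{remark}
Part $(1)$ has no restriction on $\G$ or $\Gamma$, but the graded statements do not cover every ring of modular forms. We do not treat the Siegel rings with $m\leq g$, nor $A(\Gamma)$ itself for noncongruence groups or outside abelian type.
\end{remark}

\subsection{Review of earlier work}
In characteristic $p$, small Cohen-Macaulay modules are usually found as summands of Frobenius direct images (see \cite{Sch} and the account in \cite{ST}). In arbitrary characteristic, Shimomoto and Tavanfar \cite{ST} treat quasi-Gorenstein deformations of three-dimensional quasi-Gorenstein Buchsbaum rings whose second local cohomology has length one. Such rings have depth $\dim R-1$. For modular forms in one variable, the modules of vector-valued forms are Cohen-Macaulay by Marks and Mason \cite{MM} and Gottesman \cite{Go}; there the rings have dimension two. At a single Hilbert cusp, a small Cohen-Macaulay module can be extracted from Freitag's computation of the local cohomology. We know of no earlier general result for non-isolated boundary singularities, or for the graded rings in several variables.

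Several ideas in our proof come from elsewhere. To show that a direct image is Cohen-Macaulay, one can prove that the higher direct images of the sheaf and of its dual both vanish. This is Kempf's method for rational singularities \cite{KKMS}, and Li \cite{Li} uses it, together with a self-duality, to extend the Poincar\'e sheaf on Higgs bundles. That the boundary contributes only representations induced from parabolic subgroups is a familiar principle. See \cite{Pi2} for constructible sheaves, and \cite{HZ}, \cite{La} for coherent ones. We pass from the former to the latter by Du Bois's surjectivity theorem \cite{DB}.

Proposition~\ref{middle} is a variant of the generic vanishing theorems of \cite{CS}, \cite{DHKZ} and \cite{YZ}. We deduce it from \cite{DHKZ} by a hard Lefschetz argument of the kind used in \cite{Cl}. In the Hilbert case, the passage to harmonic forms follows Harris \cite{Ha}, and our auxiliary prime is modeled on the good dihedral primes of Khare and Wintenberger \cite{KW}.

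\subsection{The construction and a more precise form of the main theorem}\label{outline}
We will see that $\Gamma$ may be replaced by a subgroup of finite index, and that $\G$ may be taken either semisimple or of Hodge type. Assume this, and let $\Gamma$ be neat, so that it acts freely on $D$. The canonical bundle of $X$ extends to an ample line bundle $\cL$ on $X^{*}$.

Let $\rho$ be a finite-dimensional complex representation of $\Gamma$ with finite image. Choose a normal subgroup $\Gamma'\subseteq\ker\rho$ of finite index and put $\Delta=\Gamma/\Gamma'$. Let $Y$ be a smooth projective toroidal compactification of $X_{\Gamma'}$ on which $\Delta$ acts, with boundary divisor $E$. We get a diagram:
\[\begin{CD}
X_{\Gamma'}@>{j}>>Y@<<<E\\
@VVV@V{f}VV@VVV\\
X@>{\iota}>>X^{*}@<<<Z
\end{CD}\]
where $Z=X^{*}\setminus X$. If $\Delta$ acts on a vector space $\mathcal{K}$, or on a complex of sheaves $\mathcal{K}$ on $X^{*}$, we write
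$$\mathcal{K}[\rho]=(\mathcal{K}\otimes\rho)^{\Delta}.$$
This operation is exact. The sheaf we study is
\begin{equation}
\cF_{\rho}=(f_{*}O_{Y})[\rho].
\end{equation}
It is torsion-free of rank $\dim\rho$. Sections of $\cF_{\rho}\otimes\cL^{k}$ are automorphic forms with values in $\rho$. We denote by $V_{\rho}$ the local system on $X$ defined by $\rho$.

\begin{definition}
The representation $\rho$ is called cuspidal if $\rho^{\Gamma\cap\U(\Q)}=0$ for the unipotent radical $\U$ of every proper parabolic $\Q$-subgroup of $\G$.
\end{definition}

The dual of a cuspidal representation is cuspidal. In the Hodge type case we fix a symplectic embedding and a lattice. The principal congruence subgroup of level $N$ is then $\G(\Q)_{+}\cap K$, where $K\subseteq\G(\A_{f})$ consists of the elements that preserve the completed lattice and act trivially modulo $N$. In the Hilbert case, $\lambda$ denotes the line bundle of modular forms of weight one on $X^*$.

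\begin{theorem}\label{precise}
\begin{enumerate}
\item $\Gamma$ has a nonzero cuspidal representation.
\item If $\rho$ is cuspidal, then
$$(Rf_{*}O_{Y}(-E))[\rho]\simeq(Rf_{*}O_{Y})[\rho]\simeq\cF_{\rho},$$
and $\cF_{\rho}$ is a maximal Cohen-Macaulay sheaf.
\item Let $\G$ be of Hodge type, and let $\Gamma$ be a principal congruence subgroup of level $N\geq3$. Then there is a nonzero cuspidal $\rho$ such that $H^{i}(X^{*},\cF_{\rho}\otimes\cL^{k})=0$ for $0<i<n$ and $k=0,1$.
\item Let $\Gamma\subseteq\SL_{2}(O_{F})$ be a principal congruence subgroup of level $N\geq3$, where $n\geq2$. Then there is a nonzero cuspidal $\rho$ such that $H^{i}(X^{*},\cF_{\rho}\otimes\lambda^{k})=0$ for $0<i<n$ and $k=0,1,2$.
\end{enumerate}
\end{theorem}

The idea of part $(2)$ is that $O_{Y}(-E)$ has no higher direct images, and that duality exchanges it with $O_{Y}$ up to a twist by $\cL$. The two sheaves differ along $E$, and a cuspidal representation does not detect the difference. Once $(2)$ is known, the Kawamata-Viehweg theorem removes the intermediate cohomology in all weights except those listed in $(3)$ and $(4)$. For these we need arithmetic, and we choose $\rho$ so that the Galois representations attached to an unwanted class cannot exist.

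Section 2 collects known facts. Parts $(1)$ and $(2)$ of Theorem~\ref{precise} are proved in Section 3. Section 4 contains the two arithmetic vanishing results, Propositions~\ref{middle} and~\ref{weight one}. Section 5 deduces parts $(3)$ and $(4)$, and then Theorem~\ref{main}.

\section{Preliminaries}

\subsection{Cohen-Macaulay sheaves and graded modules}\label{CM}
Let $P$ be an integral projective variety of dimension $n\geq1$ with dualizing complex $\omega_{P}^{\bullet}$. A coherent sheaf $\cF$ is maximal Cohen-Macaulay if and only if $\RH(\cF,\omega_{P}^{\bullet})$ is concentrated in degree $-n$. Depth is preserved by restriction of scalars along a finite extension. So maximal Cohen-Macaulay sheaves can be pushed forward along finite surjective morphisms, and the same holds for graded modules.

\begin{lemma}\label{graded}
Let $\cA$ be an ample line bundle on $P$, and let $\cF$ be a nonzero torsion-free sheaf with $H^{i}(P,\cF\otimes\cA^{k})=0$ for $0<i<n$ and all $k\in\Z$. Then $M=\bigoplus_{k\in\Z}H^{0}(P,\cF\otimes\cA^{k})$ is a graded small Cohen-Macaulay module over $R=\bigoplus_{k\geq0}H^{0}(P,\cA^{k})$.
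\end{lemma}

\begin{proof}
The ring $R$ has dimension $n+1$, and $M$ is finitely generated because $\cF$ is torsion-free. We have $H^{0}_{R_{+}}(M)=H^{1}_{R_{+}}(M)=0$, and $H^{i+1}_{R_{+}}(M)=\bigoplus_{k}H^{i}(P,\cF\otimes\cA^{k})$ for $i\geq1$. So $M$ has depth $n+1$.
\end{proof}

\subsection{Vanishing theorems and Hodge theory}
For the first two statements below see \cite[Section 4.3]{Laz}. The third is in \cite{De} and the fourth in \cite{DB}.

\begin{proposition}\label{hodge}
Let $Y$ be a smooth projective variety of dimension $n$, let $E$ be a simple normal crossing divisor, and let $j:Y\setminus E\rightarrow Y$ be the inclusion.
\begin{enumerate}
\item If $f$ is a generically finite morphism from $Y$ onto a projective variety, then $R^{i}f_{*}\omega_{Y}=0$ for $i>0$.
\item If $\cA$ is nef and big, then $H^{i}(Y,\omega_{Y}\otimes\cA)=0$ for $i>0$, and $H^{i}(Y,\cA^{-1})=0$ for $i<n$.
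\item In the analytic topology $Rj_{*}\C\simeq\Omega_{Y}^{\bullet}(\log E)$, and the Hodge spectral sequence of this complex degenerates. In particular $H^{i}(Y,O_{Y})$ is naturally a quotient of $H^{i}(Y\setminus E,\C)$, and $H^{i}(Y,\omega_{Y}(E))$ is naturally a subspace of $H^{n+i}(Y\setminus E,\C)$.
\item The map $H^{i}(E,\C)\rightarrow H^{i}(E,O_{E})$ is surjective for all $i$.
\end{enumerate}
\end{proposition}

\subsection{Compactifications of locally symmetric varieties}
From here until the proof of Theorem~\ref{main} we keep the assumptions and notation of subsection~\ref{outline}. Parts $(1)$ and $(2)$ of the next proposition are in \cite{BB}, \cite{AMRT}, \cite{Pi1} and \cite[Proposition 3.4]{Mu}. For part $(3)$ see \cite{LR}.

\begin{proposition}\label{compactification}
\begin{enumerate}
\item $X^{*}$ is a normal projective variety, and $A_{k}(\Gamma)=H^{0}(X^{*},\cL^{k})$.
\item The compactification $Y$ can be chosen smooth, projective and $\Delta$-equivariant, with $E$ a simple normal crossing divisor. We have $f^{-1}(Z)=E$ as sets, and the natural isomorphism over $X_{\Gamma'}$ extends to
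\begin{equation}\label{log canonical}
\omega_{Y}(E)\simeq f^{*}\cL.
\end{equation}
\item For each $x\in Z$ there are a proper parabolic $\Q$-subgroup $\mathbf{P}$, with unipotent radical $\U$, and a group $\Gamma_{x}$ with
$$\Gamma\cap\U(\Q)\subseteq\Gamma_{x}\subseteq\Gamma\cap\mathbf{P}(\Q),$$
such that $x$ has a basis of neighborhoods meeting $X$ in classifying spaces for $\Gamma_{x}$. Thus $(R^{i}\iota_{*}V_{\rho})_{x}\simeq H^{i}(\Gamma_{x},\rho)$.
\end{enumerate}
\end{proposition}

For a principal congruence subgroup of level $N\geq 3$ in $\mathrm{Sp}_{2g}(\Z)$, the Hodge line bundle $\lambda$ is an ample line bundle on $X^{*}$. It satisfies $\lambda^{g+1}\simeq\cL$ and $M_{k}(\Gamma)=H^{0}(X^{*},\lambda^{k})$ \cite[Chapter V]{FC}.

The Hilbert case is similar. After a cusp is moved to $\infty$, its stabilizer consists of triangular matrices whose diagonal entries are units congruent to $1$ modulo $N$. These units have norm $1$, so the automorphy factor $\prod_{a}(c_{a}z_{a}+d_{a})$ is trivial on the stabilizer. It therefore defines a line bundle $\lambda$ on $X^{*}$, with $\lambda^{2}\simeq\cL$ and $M_{k}(\Gamma)=H^{0}(X^{*},\lambda^{k})$.

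\section{Cuspidal representations and the boundary}

\subsection{Existence of cuspidal representations}
Here we prove part $(1)$ of Theorem~\ref{precise}. Extend $\G$ to a reductive group scheme over $\Z[1/M]$ for some $M$, and let $q\nmid M$ be a prime. A representation of $\G(\FF_{q})$ is called cuspidal if it has no nonzero vector fixed by the unipotent radical of a proper parabolic $\FF_q$-subgroup. Nonzero cuspidal representations exist for all large $q$. One can take the Deligne-Lusztig representation attached to a character in general position of an elliptic maximal torus \cite[Theorem 8.3]{DL}.

\begin{lemma}\label{reduction}
Let $\Gamma_{0}=\G(\Q)_{+}\cap K^{q}\G(\Z_{q})$, where $K^{q}$ is a compact open subgroup of $\G(\A_{f}^{q})$. Let $\Gamma_{1}\subseteq\Gamma_{0}$ have index less than $q$. Every parabolic $\Q$-subgroup extends to a parabolic subgroup of the same type over $\Z_{q}$. If $\U$ is its unipotent radical, then reduction modulo $q$ maps $\Gamma_{1}\cap\U(\Q)$ onto $\U(\FF_{q})$.
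\end{lemma}

\begin{proof}
The extension exists because the scheme of parabolic subgroups is proper. The group $\U$ is smooth and closed in $\G$ over $\Z_{q}$, so $\U(\Q_{q})\cap\G(\Z_{q})=\U(\Z_{q})$ maps onto $\U(\FF_{q})$. Since $\U(\Q)$ lies in $\G(\Q)_{+}$ and is dense in $\U(\A_{f})$, the group $\Gamma_{0}\cap\U(\Q)$ is dense in $\U(\Z_{q})$. Hence the image of $\Gamma_{1}\cap\U(\Q)$ has index less than $q$ in the $q$-group $\U(\FF_{q})$, so it is the whole group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{precise}(1)]
The closure of $\Gamma$ in $\G(\A_{f})$ is compact, so it lies in a compact open subgroup $K$. The index of $\Gamma$ in $\G(\Q)_{+}\cap K$ is finite. Take $q$ larger than this index, and so large that $K=K^{q}\G(\Z_{q})$ and $\G(\FF_{q})$ has a nonzero cuspidal representation. By Lemma~\ref{reduction}, its pullback to $\Gamma$ is cuspidal.
\end{proof}

\subsection{Direct images of local systems}

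\begin{lemma}\label{clean}
If $\rho$ is cuspidal, then $(R\iota_{*}V_{\rho})|_{Z}=0$.
\end{lemma}

\begin{proof}
Let $x\in Z$, and take $\U$ and $\Gamma_{x}$ as in Proposition~\ref{compactification}. The groups $\Lambda=\Gamma\cap\U(\Q)$ and $\Lambda'=\Gamma'\cap\U(\Q)$ are lattices in $\U(\R)$. By Nomizu's theorem \cite{No}, both $H^{*}(\Lambda,\C)$ and $H^{*}(\Lambda',\C)$ are computed by the invariant forms on $\U(\R)$. So restriction from $\Lambda$ to $\Lambda'$ is an isomorphism, and $\Lambda/\Lambda'$ acts trivially on $H^{*}(\Lambda',\C)$. Therefore
$$H^{*}(\Lambda,\rho)=(H^{*}(\Lambda',\C)\otimes\rho)^{\Lambda/\Lambda'}=H^{*}(\Lambda',\C)\otimes\rho^{\Lambda}=0.$$
As $\Lambda$ is normal in $\Gamma_{x}$, the Hochschild-Serre spectral sequence gives $H^{*}(\Gamma_{x},\rho)=0$.
\end{proof}

\begin{corollary}\label{lefschetz}
If $\rho$ is cuspidal, then for each $a\geq0$, cup product with $c_{1}(\omega_{X})^{a}$ is an isomorphism $H^{n-a}(X,V_{\rho})\rightarrow H^{n+a}(X,V_{\rho})$.
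\end{corollary}

\begin{proof}
By the lemma $\iota_{!}V_{\rho}\simeq R\iota_{*}V_{\rho}$, so up to a shift this is the intersection complex of $V_{\rho}$ on $X^{*}$. Since $V_{\rho}$ has finite monodromy and $\cL$ is ample, the hard Lefschetz theorem \cite[6.2.10]{BBD} applies.
\end{proof}

\subsection{Direct images of coherent sheaves}
Part $(2)$ of Theorem~\ref{precise} rests on a coherent analogue of Lemma~\ref{clean}:

\begin{proposition}\label{boundary}
If $\rho$ is cuspidal, then $(Rf_{*}O_{E})[\rho]=0$.
\end{proposition}

We first draw the conclusion, and prove the proposition afterwards.

\begin{proof}[Proof of Theorem~\ref{precise}(2)]
Apply $Rf_*$ to the sequence
$$0\rightarrow O_{Y}(-E)\rightarrow O_{Y}\rightarrow O_{E}\rightarrow0.$$
Proposition~\ref{boundary} gives $(Rf_{*}O_{Y}(-E))[\rho]\simeq(Rf_{*}O_{Y})[\rho]$. By \eqref{log canonical} we have $Rf_{*}O_{Y}(-E)\simeq Rf_{*}\omega_{Y}\otimes\cL^{-1}$, which is a sheaf by Proposition~\ref{hodge}(1). So both complexes are equal to $\cF_{\rho}$.

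Grothendieck duality gives a $\Delta$-equivariant isomorphism
$$\RH(Rf_{*}O_{Y},\omega^{\bullet}_{X^{*}})\simeq Rf_{*}\omega_{Y}[n].$$
We take the part dual to $(Rf_{*}O_{Y})[\rho]$, and apply what we have just proved to $\rho^{\vee}$. The result is
$$\RH(\cF_{\rho},\omega^{\bullet}_{X^{*}})\simeq\cF_{\rho^{\vee}}\otimes\cL[n].$$
The right side is concentrated in degree $-n$, so $\cF_{\rho}$ is maximal Cohen-Macaulay.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{boundary}]
Suppose that $\mathcal{C}=(Rf_{*}O_{E})[\rho]$ is nonzero. Let $\Sigma\subseteq Z$ be the union of the supports of its cohomology sheaves, and let $s=\dim\Sigma$. Choose $s$ general sections of a very ample line bundle on $X^{*}$. Let $H$ be their common zero locus and $\mathrm{Kos}$ their Koszul complex. Then $\Sigma\cap H$ is finite and nonempty.

The pulled back linear system on $Y$ has no base points. By Bertini's theorem, $f^{-1}(H)$ is smooth of codimension $s$ and is transversal to every stratum of $E$. So $E'=E\cap f^{-1}(H)$ is a $\Delta$-stable simple normal crossing divisor in $f^{-1}(H)$, and $O_{E}\otimes f^{*}\mathrm{Kos}$ is an equivariant resolution of $O_{E'}$. The projection formula gives
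$$(Rf_{*}O_{E'})[\rho]\simeq\mathcal{C}\otimes\mathrm{Kos}.$$
By Nakayama's lemma this complex has support $\Sigma\cap H$. A nonzero complex with finite support has nonzero hypercohomology, so
\begin{equation}\label{nonzero}
H^{*}(E',O_{E'})[\rho]\neq0.
\end{equation}

Now work in the analytic topology. The inclusion $\C\rightarrow O_{Y}$ factors as
$$\C\rightarrow\Omega^{\bullet}_{Y}(\log E)\rightarrow O_{Y},$$
where the second map is the projection to degree $0$. Restrict these complexes to $E'$ as sheaves of vector spaces, and compose with $O_{Y}|_{E'}\rightarrow O_{E'}$. By Proposition~\ref{hodge}(3) we obtain equivariant maps
$$H^{*}(E',\C)\rightarrow H^{*}(E',(Rj_{*}\C)|_{E'})\rightarrow H^{*}(E',O_{E'}).$$
The composition is surjective by Proposition~\ref{hodge}(4), hence so is the second map. On the other hand $E'=f^{-1}(Z\cap H)$ as a set, so proper base change gives
$$H^{*}(E',(Rj_{*}\C)|_{E'})[\rho]\simeq H^{*}(Z\cap H,(R\iota_{*}V_{\rho})|_{Z\cap H}).$$
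This is zero by Lemma~\ref{clean}, which contradicts \eqref{nonzero}.
\end{proof}

\section{Two cohomological vanishing results}

\subsection{Shimura varieties of Hodge type}
Let $\G$ be of Hodge type with Hodge cocharacter $\mu$, and let $\Gamma=\G(\Q)_{+}\cap K$ be a principal congruence subgroup of level $N\geq3$. Our goal is:

\begin{proposition}\label{middle}
There is a nonzero cuspidal representation $\rho$ of $\Gamma$ such that $H^{i}(X,V_{\rho})=0$ for $i\neq n$.
\end{proposition}

The representation will be built from two primes $p$ and $q$. Take an odd prime $p\nmid MN$ which splits completely in the reflex field, such that $\G$ is split over $\Z_{p}$ and $K=K^{p}\G(\Z_{p})$. Let $T\subseteq B$ be a split maximal torus and a Borel subgroup over $\Z_{p}$, and let $\Omega\subseteq X_{*}(T)$ be the Weyl orbit determined by $\mu$.

\begin{definition}
A character $\chi$ of $T(\FF_{p})$ is called separating if the characters $\chi\circ\nu$ of $\FF_{p}^{\times}$, for $\nu\in\Omega$, are pairwise distinct.
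\end{definition}

We take $p$ so large that a separating character exists. To see that this is possible, choose $\xi\in X^{*}(T)$ with distinct values on $\Omega$. This choice depends only on the root datum. If $p-1$ exceeds the differences of these values, then $\xi$ followed by a faithful character of $\FF_{p}^{\times}$ is separating.

Let $K''$ be the kernel of $K\rightarrow\G(\FF_{p})$. The components of the Shimura variety $\Sh_{K''}$ are the varieties $X_{\Gamma_{g}}$ with $\Gamma_{g}=\G(\Q)_{+}\cap gK''g^{-1}$, where $g$ runs over a finite subset of $\G(\A_{f})$. Choose a prime $q\nmid MNp$ so large that $K=K^{q}\G(\Z_{q})$, that $\G(\FF_{q})$ has a nonzero cuspidal representation, and that $g_{q}\in\G(\Z_{q})$ for each of these $g$. We may then assume $g_{q}=1$.

Let $K'$ be the kernel of $K\rightarrow\G(\FF_{p})\times\G(\FF_{q})$ and put $S=\Sh_{K'}$. The group $\G(\FF_{p})\times\G(\FF_{q})$ acts on $H^{i}(S)=H^{i}(S,\C)$. Denote by $H^{i}(S)_{cusp}$ the largest subrepresentation that is cuspidal for $\G(\FF_{q})$. For a character $\chi$ of $T(\FF_{p})$, denote by $H^{i}_{\chi}$ the $\chi$-eigenspace of $B(\FF_{p})$ in $H^{i}(S)_{cusp}$.

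\begin{lemma}\label{separating}
If $\chi$ is separating and $i<n$, then $H^{i}_{\chi}=0$.
\end{lemma}

Granting the lemma, we prove the proposition.

\begin{proof}[Proof of Proposition~\ref{middle}]
Let $\chi$ be separating, let $I(\chi)$ be the representation of $\G(\FF_{p})$ induced from the character $\chi$ of $B(\FF_{p})$, and let $\sigma\neq0$ be a cuspidal representation of $\G(\FF_{q})$. Define $\rho$ to be the pullback to $\Gamma$ of $(I(\chi)\boxtimes\sigma)^{\vee}$, and take $\Gamma'=\Gamma\cap K'$. The subgroup $\Gamma\cap K''$ acts on $\rho$ by a multiple of $\sigma^{\vee}$. So $\rho$ is cuspidal, by Lemma~\ref{reduction} applied to this subgroup.

By Corollary~\ref{lefschetz} it suffices to treat $i<n$. The variety $X_{\Gamma'}$ is a $\Gamma$-stable component of $S$, hence
$$H^{i}(X,V_{\rho})=\mathrm{Hom}_{\Gamma}(I(\chi)\boxtimes\sigma,H^{i}(X_{\Gamma'},\C))\subseteq\mathrm{Hom}_{\Gamma}(I(\chi)\boxtimes\sigma,H^{i}(S)).$$
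Suppose there is a nonzero homomorphism, with image $J\subseteq H^{i}(S)$.

Let $G_{p}^{+}\subseteq\G(\FF_{p})$ and $G_{q}^{+}\subseteq\G(\FF_{q})$ be the images of the groups of points of the simply connected cover of $\G^{der}$. By strong approximation, the image of $\Gamma$ contains $G_{p}^{+}\times G_{q}^{+}$. The group $G_{q}^{+}$ is normal and contains all unipotent radicals. So neither $J$ nor any of its $\G(\FF_{q})$-translates has a nonzero vector fixed by the unipotent radical of a proper parabolic subgroup. Taking invariants is exact, so the same holds for the sum of the translates. Thus $J\subseteq H^{i}(S)_{cusp}$.

Put $B^{+}=B(\FF_{p})\cap G_{p}^{+}$. Since $\G(\FF_{p})=G_{p}^{+}B(\FF_{p})$, the restriction of $I(\chi)$ to $G_{p}^{+}$ is induced from $\chi|_{B^{+}}$. By Frobenius reciprocity, $J$ contains a nonzero $\chi$-eigenvector for $B^{+}$. The space of all such eigenvectors in $H^{i}(S)_{cusp}$ is stable under $T(\FF_{p})$. So $H^{i}_{\chi'}\neq0$ for a character $\chi'$ that agrees with $\chi$ on $T(\FF_{p})\cap G_{p}^{+}$.

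For $\nu,\nu'\in\Omega$, the cocharacter $\nu-\nu'$ lies in the coroot lattice, so it maps $\FF_{p}^{\times}$ into $G_{p}^{+}$. Therefore $\chi'$ is separating too, and this contradicts Lemma~\ref{separating}.
\end{proof}

To prove Lemma~\ref{separating}, fix a prime $\ell\neq p$ and an isomorphism $\Ql\simeq\C$, and identify Betti and \'etale cohomology. Put
$$\Pi^{i}=\varinjlim_{K_{p}}H^{i}(\Sh_{K'^{p}K_{p}},\Ql).$$
Choose a place of the reflex field over $p$. Then $\Pi^{i}$ has commuting actions of $\G(\Q_{p})$, of $\G(\FF_{q})$ and of the Weil group $W_{p}$ of $\Q_{p}$. Let $\fz$ be the Bernstein center of $\G(\Q_{p})$. To a character $c$ of $\fz$, Fargues and Scholze \cite{FS} attach a semisimple Langlands parameter $\varphi_{c}$. Let $r_{-\mu}$ be the irreducible representation of the dual group with extreme weight $-\mu$. We use a theorem of Daniels, van Hoften, Kim and Zhang \cite[Theorem II]{DHKZ}:

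\begin{theorem}\label{compatibility}
For every $i$ and $c$, each irreducible $W_{p}$-subquotient of $\Pi^{i}\otimes_{\fz,c}\Ql$ occurs in $(r_{-\mu}\circ\varphi_{c})(-n/2)$.
\end{theorem}

The conventions for the sign of $\mu$ and for the twist will play no role. All that matters is that they do not depend on $i$.

\begin{proof}[Proof of Lemma~\ref{separating}]
Let $\eta=c_{1}(\omega_{S})\in H^{2}(S,\Ql(1))$. We first check that cup product with $\eta$ is injective on $H^{i}(S)_{cusp}$ for $i<n$. The map $S\rightarrow\Sh_{K''}$ is a $\G(\FF_{q})$-torsor, and its monodromy on $X_{\Gamma_{g}}$ is reduction modulo $q$. So for an irreducible cuspidal representation $\sigma$ of $\G(\FF_{q})$,
$$(H^{i}(S)\otimes\sigma)^{\G(\FF_{q})}=\bigoplus_{g}H^{i}(X_{\Gamma_{g}},V_{\sigma}).$$
By Lemma~\ref{reduction}, $\sigma$ is cuspidal for each $\Gamma_{g}$, and Corollary~\ref{lefschetz} gives the injectivity.

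The space $H^{i}_{\chi}$ is the image of an idempotent in the Hecke algebra of $\G(\Z_{p})\times\G(\FF_{q})$ acting on $\Pi^{i}$. So it is a finite-dimensional direct summand of $\Pi^{i}$ for the actions of $\fz$ and $W_{p}$. Suppose that it is nonzero, and choose an eigenvector $v\in H^{i}_{\chi}$ of $\fz$, with character $c$.

Let $\pi$ be an irreducible quotient of the representation of $\G(\Q_{p})$ generated by $v$. Then $\fz$ acts on $\pi$ by $c$, and $\pi$ contains a nonzero $\chi$-eigenvector for the Iwahori subgroup. By \cite[Theorem 7.7]{Ro}, which applies because $p$ is large, $\pi$ is a subquotient of a principal series induced from a character $\widetilde{\chi}$ of $T(\Q_{p})$ that restricts to $\chi$ on $T(\Z_{p})$. The Fargues-Scholze correspondence is compatible with parabolic induction and with class field theory \cite[Theorem I.9.6]{FS}. Since $\mu$ is minuscule, $r_{-\mu}\circ\varphi_{c}$ is the sum of the characters of $W_{p}$ corresponding to $(\widetilde{\chi}\circ\nu)^{-1}$, for $\nu\in\Omega$. Thus
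$$(r_{-\mu}\circ\varphi_{c})(-n/2)=\bigoplus_{\nu\in\Omega}\tau_{\nu},$$
and, because $\chi$ is separating, the characters $\tau_{\nu}$ have pairwise distinct restrictions to inertia.

For any degree $a$, let $H^{a}_{\chi,c}$ be the generalized $c$-eigenspace in $H^{a}_{\chi}$. It has a finite filtration by the powers of $\ker c$. Each graded piece is a quotient of a sum of copies of $H^{a}_{\chi}\otimes_{\fz,c}\Ql$. By Theorem~\ref{compatibility}, every irreducible $W_{p}$-subquotient of $H^{a}_{\chi,c}$ is one of the $\tau_{\nu}$.

The class $\eta$ is Galois invariant. It is also invariant under the Hecke actions, since these are given by \'etale maps. So cup product with $\eta$ is a $W_{p}$-equivariant injection
$$H^{i}_{\chi,c}\rightarrow H^{i+2}_{\chi,c}(1).$$
The source is nonzero, hence $\tau_{\nu}=\tau_{\nu'}(1)$ for some $\nu,\nu'\in\Omega$. The $\ell$-adic cyclotomic character is unramified at $p$, so restriction to inertia gives $\nu=\nu'$. Then the cyclotomic character is trivial on $W_{p}$, which is false.
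\end{proof}

\subsection{Hilbert modular forms of weight one}
Let $F$ be totally real of degree $n\geq2$, and let $\Gamma\subseteq\SL_{2}(O_{F})$ be the principal congruence subgroup of level $N\geq3$. Only finitely many quadratic extensions of $F$ are unramified at all finite places prime to $N$. Choose a prime $q\geq7$, prime to $N$, which splits completely in $F$ and in all of these extensions. Let $\fq$ be a prime of $F$ over $q$. Let $\Gamma'$ be the principal congruence subgroup of level $N\fq$, so that $\Delta=\SL_{2}(\FF_{q})$.

Let $\theta$ be a faithful character of the group of elements of norm $1$ in $\FF_{q^{2}}^{\times}$. Let $\rho$ be the corresponding irreducible cuspidal representation of $\SL_{2}(\FF_{q})$, of dimension $q-1$. It is self-dual. The irreducible representations of $\GL_{2}(\FF_{q})$ whose restrictions contain $\rho$ are the cuspidal representations attached to the characters $\Theta$ of $\FF_{q^{2}}^{\times}$ that extend $\theta^{\pm1}$. The proper parabolic $\Q$-subgroups of $\mathrm{Res}_{F/\Q}\SL_{2}$ are Borel subgroups, so Lemma~\ref{reduction} shows that $\rho$ is cuspidal for $\Gamma$.

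\begin{proposition}\label{weight one}
For this $\rho$ we have $H^{i}(Y,f^{*}\lambda)[\rho]=0$ for all $i$.
\end{proposition}

For a connected component $D'$ of $(\C\setminus\R)^{n}$, let $S_{1}(\Gamma',D')$ be the space of holomorphic cusp forms on $D'$ of parallel weight one for $\Gamma'$. It is a representation of $\Delta$. The proposition is the combination of the next two lemmas.

\begin{lemma}\label{harmonic}
If $H^{i}(Y,f^{*}\lambda)[\rho]\neq0$ for some $i$, then $\rho$ occurs in $S_{1}(\Gamma',D')$ for some $D'$.
\end{lemma}

\begin{proof}
Put $\mathcal{M}=f^{*}\lambda(-E)$. By Theorem~\ref{precise}(2), the map $H^{*}(Y,\mathcal{M})\rightarrow H^{*}(Y,f^{*}\lambda)$ is an isomorphism on $\rho$-isotypic parts. By \eqref{log canonical} we have $\omega_{Y}\simeq\mathcal{M}\otimes f^{*}\lambda$, so Serre duality pairs $H^{i}(Y,\mathcal{M})$ with $H^{n-i}(Y,f^{*}\lambda)$. As $\rho$ is self-dual, we can find smooth, $\bar\partial$-closed, $\rho$-isotypic forms $\alpha$ and $\beta$ on $Y$, of types $(0,i)$ and $(0,n-i)$, both with values in $\mathcal{M}$, such that
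$$\int_{Y}\alpha\wedge\beta\neq0.$$

Give $X_{\Gamma'}$ the Poincar\'e metric, which is complete and of finite volume, and give $\lambda$ the Petersson metric. Local frames of $f^{*}\lambda$ and of $\Omega^{1}_{Y}(\log E)$ have at most logarithmic growth along $E$ \cite[Section 3]{Mu}. The forms $\alpha$ and $\beta$ are divisible by a local equation of $E$, so they are bounded, and hence square integrable.

By the $L^{2}$ Hodge decomposition on a complete manifold, $\alpha=h+\lim\bar\partial u_{k}$ in $L^{2}$, where $h$ is harmonic and the $u_{k}$ are smooth with compact support. The isomorphism $\lambda^{2}\simeq\omega_{X}$ is an isometry up to a constant, so the pairing with $\beta$ is continuous on $L^{2}$. Stokes' theorem gives $\int\bar\partial u_{k}\wedge\beta=0$. Therefore $h\neq0$. The harmonic projection commutes with $\Delta$, so $h$ is $\rho$-isotypic.

Let $z_{a}=x_{a}+\sqrt{-1}\,y_{a}$, for $1\leq a\leq n$, be the coordinates on the product of upper half planes. The decomposition $\bar\partial=\sum_{a}\bar\partial_{a}$ descends to $X_{\Gamma'}$. Since the metrics are products, every form $u$ with compact support satisfies
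$$\|\bar\partial u\|^{2}+\|\bar\partial^{*}u\|^{2}=\sum_{a}\left(\|\bar\partial_{a}u\|^{2}+\|\bar\partial_{a}^{*}u\|^{2}\right).$$
By completeness, $h$ is a limit of such forms in the graph norm of $\bar\partial$ and $\bar\partial^{*}$. Hence $\bar\partial_{a}h=\bar\partial_{a}^{*}h=0$ for all $a$. Writing $h=\sum_{I}h_{I}\,d\bar z_{I}$, these equations read
$$\frac{\partial h_{I}}{\partial\bar z_{a}}=0\quad(a\notin I),\qquad\frac{\partial(y_{a}h_{I})}{\partial z_{a}}=0\quad(a\in I).$$

Choose $I$ with $h_{I}\neq0$ and set $\phi=h_{I}\prod_{a\in I}y_{a}$. This function transforms under $\Gamma'$ with the factor
$$\prod_{a\notin I}(c_{a}z_{a}+d_{a})\prod_{a\in I}(c_{a}\bar z_{a}+d_{a}).$$
In the variables $z_{a}$ for $a\notin I$ and $\bar z_{a}$ for $a\in I$, it is a holomorphic form of parallel weight one on a component $D'$. It is holomorphic at the cusps by the Koecher principle. The map $h\mapsto\phi$ is equivariant, so $\phi$ is $\rho$-isotypic. Finally, the constant term at a cusp is a linear functional invariant under the corresponding group $\Gamma\cap\U(\Q)$. It vanishes on $\phi$ because $\rho$ is cuspidal.
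\end{proof}

For the second lemma we need the theorem of Rogawski and Tunnell \cite{RT}, which extends that of Deligne and Serre \cite{DS}. (Compatibility at all finite places follows from compatibility at almost all of them by comparing the functional equations of twists.)

\begin{theorem}\label{artin}
Let $\pi$ be a cuspidal automorphic representation of $\GL_{2}(\A_{F})$ which is holomorphic of parallel weight one. There is a representation $\sigma_{\pi}:\mathrm{Gal}(\overline{F}/F)\rightarrow\GL_{2}(\C)$ with finite image whose restriction at each finite place $v$ is the Langlands parameter of $\pi_{v}$.
\end{theorem}

\begin{lemma}\label{no forms}
The representation $\rho$ does not occur in any $S_{1}(\Gamma',D')$.
\end{lemma}

\begin{proof}
Suppose that it does. We first pass from $\SL_{2}$ to $\GL_{2}$. By Chevalley's congruence theorem for units, there is a compact open subgroup of $\GL_{2}(\A_{F,f})$, inside the principal congruence subgroup of level $N\fq$, whose rational elements have determinants $u^{2}$ with $u$ a unit congruent to $1$ modulo $N\fq$. These rational elements have the form $u\gamma$ with $\gamma\in\Gamma'$, and the scalar $u$ acts trivially in weight one because it has norm $1$. So every form in $S_{1}(\Gamma',D')$ extends by zero to an adelic cusp form of weight one.

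Restriction of adelic forms to the component $D'\times\{1\}$ is $\Gamma$-equivariant. The adelic cusp forms of weight one are a semisimple representation of the closure of $\Gamma$, which is the principal congruence subgroup of level $N$ in $\SL_{2}(\widehat{O}_{F})$. So there is a $\pi$ as in Theorem~\ref{artin} whose finite part contains $\rho$ as a representation of this compact group. Let $\overline{\sigma}$ be the projectivization of $\sigma_{\pi}$. Its restriction at $v$ is unchanged when $\pi_{v}$ is twisted by a character.

If $v\nmid N\fq$, then $\pi_{v}$ has nonzero vectors fixed by $\SL_{2}(O_{v})$. The group $\GL_{2}(O_{v})$ acts on them through the determinant, so a twist of $\pi_{v}$ is unramified. Thus $\overline{\sigma}$ is unramified at $v$.

At $\fq$, the group $1+\fq M_{2}(O_{\fq})$ preserves the $\rho$-isotypic subspace of $\pi_{\fq}$ and acts on it through the determinant. Its eigenspaces are stable under $\SL_{2}(O_{\fq})$. So after a twist, $\pi_{\fq}$ contains the inflation to $\GL_2(O_{\fq})$ of the cuspidal representation attached to a character $\Theta$ extending $\theta^{\pm1}$. This twist is supercuspidal of depth zero. Its parameter restricts on inertia to $\Theta\oplus\Theta^{q}$, and a Frobenius element exchanges the two summands \cite[Sections 11, 19 and 34]{BH}. The character $\Theta^{q-1}$ has order $q+1$. Hence the image of inertia under $\overline{\sigma}$ is generated by an element $t$ of order $q+1\geq8$, and Frobenius conjugates $t$ to $t^{-1}$.

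A finite subgroup of $\mathrm{PGL}_{2}(\C)$ is cyclic, dihedral, or one of $A_{4}$, $S_{4}$, $A_{5}$. The image of $\overline{\sigma}$ is nonabelian and has an element of order greater than $5$, so it is dihedral. Its cyclic subgroup of index two contains $t$, but not the image of Frobenius at $\fq$. This subgroup defines a quadratic extension of $F$ which is unramified at all finite places prime to $N$, and in which $\fq$ is inert. That contradicts the choice of $q$.
\end{proof}

\section{Proof of the main theorem}

We begin with the two remaining parts of Theorem~\ref{precise}. If $\rho$ is cuspidal and $\cA$ is a line bundle on $X^{*}$, then part $(2)$ of that theorem and \eqref{log canonical} give two descriptions of the cohomology:
\begin{equation}\label{two}
H^{i}(X^{*},\cF_{\rho}\otimes\cA)\simeq H^{i}(Y,f^{*}\cA)[\rho]\simeq H^{i}(Y,\omega_{Y}\otimes f^{*}(\cA\otimes\cL^{-1}))[\rho].
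\end{equation}

\begin{proof}[Proof of Theorem~\ref{precise}(3)]
Take $\rho$ from Proposition~\ref{middle}. By \eqref{two}, the groups in question are $H^{i}(Y,O_{Y})[\rho]$ and $H^{i}(Y,\omega_{Y}(E))[\rho]$. By Proposition~\ref{hodge}(3), the first is a quotient of $H^{i}(X,V_{\rho})$ and the second is a subspace of $H^{n+i}(X,V_{\rho})$. Both vanish for $0<i<n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{precise}(4)]
Take $\rho$ from Proposition~\ref{weight one}, which settles $k=1$. For $0<i<n$, the coefficients of a holomorphic $i$-form on $X_{\Gamma'}$ are Hilbert modular forms of weight $2$ in some variables and weight $0$ in the others. Such forms vanish \cite[Chapter I, Section 4]{Fr2}. By Hodge symmetry and Serre duality, $H^{i}(Y,O_{Y})=H^{i}(Y,\omega_{Y})=0$ for $0<i<n$. The first description in \eqref{two} now settles $k=0$, and the second settles $k=2$.
\end{proof}

The other weights need no condition on $\rho$ beyond cuspidality.

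\begin{lemma}\label{other weights}
Let $\rho$ be cuspidal. If $\cA^{-1}$ or $\cA\otimes\cL^{-1}$ is ample, then $H^{i}(X^{*},\cF_{\rho}\otimes\cA)=0$ for $0<i<n$.
\end{lemma}

\begin{proof}
The pullback of an ample line bundle under $f$ is nef and big. Apply Proposition~\ref{hodge}(2) to the first description in \eqref{two} if $\cA^{-1}$ is ample, and to the second if $\cA\otimes\cL^{-1}$ is ample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Gamma_{1}\subseteq\Gamma$ have finite index. Then $X^{*}_{\Gamma_{1}}\rightarrow X^{*}_{\Gamma}$ is finite and surjective, and each graded ring in the theorem for $\Gamma_{1}$ is a finite extension of the corresponding ring for $\Gamma$. By subsection~\ref{CM}, we may replace $\Gamma$ by $\Gamma_{1}$. Note also that $X^{*}$ and $A(\Gamma)$ depend only on the image of $\Gamma$ in $\mathrm{Aut}(D)$.

For part $(1)$, we may therefore assume that $\G$ is adjoint and $\Gamma$ is neat. Choose a nonzero cuspidal $\rho$ by Theorem~\ref{precise}(1). Then $\cF_{\rho}$ has full support, and it is maximal Cohen-Macaulay by Theorem~\ref{precise}(2). Its stalks and their completions are small Cohen-Macaulay modules. If $m\geq3$, then $mk+2$ is never $0$ or $1$. So Lemma~\ref{other weights} shows that $\cF_{\rho}\otimes\cL^{2}$ satisfies the hypothesis of Lemma~\ref{graded} for $\cA=\cL^{m}$.

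For part $(2)$, we first reduce to Hodge type. By the definition of abelian type, there is a datum of Hodge type, with group $\G_{1}$ and the same domain $D$, and a central isogeny $\G_{1}^{der}\rightarrow\G^{der}$. Arithmetic subgroups of the torus $\G_{1}/\G_{1}^{der}$ are finite, so a neat arithmetic subgroup of $\G_{1}(\Q)$ lies in $\G_{1}^{der}(\Q)$. The preimage of $\Gamma$ in $\G_{1}^{der}(\Q)_{+}$ is a congruence subgroup. Hence it contains a principal congruence subgroup of $\G_{1}(\Q)_{+}$ of some level $N\geq3$, and we may replace $\Gamma$ by this group.

Now take $\rho$ from Theorem~\ref{precise}(3). The sheaf $\cF_{\rho}\otimes\cL^{k}$ has no cohomology in degrees $0<i<n$. For $k=0,1$ this is the choice of $\rho$, and for the other $k$ it is Lemma~\ref{other weights}. Lemma~\ref{graded} gives the required module over $A(\Gamma)$. In the Siegel case $\cL\simeq\lambda^{g+1}$. If $m\geq g+1$, each power of $\lambda^{m}$ is trivial, or equal to $\cL$, or covered by Lemma~\ref{other weights}. So the same sheaf works for $\cA=\lambda^{m}$.

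For part $(3)$, we may assume that $\Gamma$ is a principal congruence subgroup of level $N\geq3$. Take $\rho$ from Theorem~\ref{precise}(4). It removes the intermediate cohomology of $\cF_{\rho}\otimes\lambda^{k}$ for $k=0,1,2$. Since $\cL\simeq\lambda^{2}$, Lemma~\ref{other weights} does so for all other $k$. By Lemma~\ref{graded}, the module
$$\bigoplus_{k}H^{0}(X^{*},\cF_{\rho}\otimes\lambda^{k})=\bigoplus_{k}(M_{k}(\Gamma')\otimes\rho)^{\Delta}$$
is a graded small Cohen-Macaulay module over the ring of Hilbert modular forms.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} C. Anghel, \emph{The recent counterexamples to the Eisenbud-Schreyer-Weyman Ulrich problem (2003) and to Hochster's small Cohen-Macaulay conjecture (1973): a survey, with a generalization to arbitrary dimension}, arXiv:2610.30027.

\bibitem{AMRT} A. Ash, D. Mumford, M. Rapoport and Y.-S. Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge Univ. Press, 2010.

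\bibitem{BB} W. Baily and A. Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. 84 (1966).

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{BH} C. Bushnell and G. Henniart, \emph{The local Langlands conjecture for $\GL(2)$}, Springer, 2006.

\bibitem{CS} A. Caraiani and P. Scholze, \emph{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. 186 (2017).

\bibitem{Cl} L. Clozel, \emph{On the cohomology of Kottwitz's arithmetic varieties}, Duke Math. J. 72 (1993).

\bibitem{DHKZ} P. Daniels, P. van Hoften, D. Kim and M. Zhang, \emph{Igusa stacks and the cohomology of Shimura varieties}, arXiv:2408.01348.

\bibitem{De} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).

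\bibitem{DS} P. Deligne and J.-P. Serre, \emph{Formes modulaires de poids 1}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974).

\bibitem{DB} P. Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France 109 (1981).

\bibitem{Ei} M. Eichler, \emph{Projective varieties and modular forms}, Lecture Notes in Math. 210, Springer, 1971.

\bibitem{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem{FS} L. Fargues and P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem{Fr1} E. Freitag, \emph{Lokale und globale Invarianten der Hilbertschen Modulgruppe}, Invent. Math. 17 (1972).

\bibitem{Fr2} E. Freitag, \emph{Hilbert modular forms}, Springer, 1990.

\bibitem{FK} E. Freitag and R. Kiehl, \emph{Algebraische Eigenschaften der lokalen Ringe in den Spitzen der Hilbertschen Modulgruppen}, Invent. Math. 24 (1974).

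\bibitem{Go} R. Gottesman, \emph{The module of vector-valued modular forms is Cohen-Macaulay}, arXiv:1904.08033.

\bibitem{Ha} M. Harris, \emph{Automorphic forms of $\bar\partial$-cohomology type as coherent cohomology classes}, J. Differential Geom. 32 (1990).

\bibitem{HZ} M. Harris and S. Zucker, \emph{Boundary cohomology of Shimura varieties I}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).

\bibitem{Ho} M. Hochster, \emph{Cohen-Macaulay modules}, in Conference on Commutative Algebra, Lecture Notes in Math. 311, Springer, 1973.

\bibitem{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem{KW} C. Khare and J.-P. Wintenberger, \emph{Serre's modularity conjecture (I)}, Invent. Math. 178 (2009).

\bibitem{La} K.-W. Lan, \emph{Higher Koecher's principle}, Math. Res. Lett. 23 (2016).

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

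\bibitem{Li} M. Li, \emph{Poincar\'e sheaf on the stack of rank $2$ Higgs bundles on $\mathbf{P}^{1}$}, arXiv preprint, 2017.

\bibitem{LR} E. Looijenga and M. Rapoport, \emph{Weights in the local cohomology of a Baily-Borel compactification}, Proc. Sympos. Pure Math. 53, Amer. Math. Soc., 1991.

\bibitem{MM} C. Marks and G. Mason, \emph{Structure of the module of vector-valued modular forms}, J. London Math. Soc. 82 (2010).

\bibitem{Mu} D. Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. 42 (1977).

\bibitem{No} K. Nomizu, \emph{On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. 59 (1954).

\bibitem{OAI} OpenAI, \emph{A complete local domain without a small Cohen-Macaulay module}, preprint, 2026, github.com/openai/math.

\bibitem{Pi1} R. Pink, \emph{Arithmetical compactification of mixed Shimura varieties}, Bonner Math. Schriften 209, 1990.

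\bibitem{Pi2} R. Pink, \emph{On $\ell$-adic sheaves on Shimura varieties and their higher direct images in the Baily-Borel compactification}, Math. Ann. 292 (1992).

\bibitem{Ro} A. Roche, \emph{Types and Hecke algebras for principal series representations of split reductive $p$-adic groups}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).

\bibitem{RT} J. Rogawski and J. Tunnell, \emph{On Artin $L$-functions associated to Hilbert modular forms of weight one}, Invent. Math. 74 (1983).

\bibitem{Sch} H. Schoutens, \emph{Hochster's small MCM conjecture for three-dimensional weakly F-split rings}, Comm. Algebra 45 (2017).

\bibitem{ST} K. Shimomoto and E. Tavanfar, \emph{Remarks on the small Cohen-Macaulay conjecture and new instances of maximal Cohen-Macaulay modules}, arXiv:2203.10368.

\bibitem{Ts} S. Tsuyumine, \emph{Rings of modular forms (on Eichler's problem)}, Nagoya Math. J. 99 (1985).

\bibitem{YZ} X. Yang and X. Zhu, \emph{On the generic part of the cohomology of Shimura varieties of abelian type}, arXiv:2505.04329.

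\end{thebibliography}

\end{document}
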